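\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}

\begin{document}

\begin{center}
{\Large\bf Reductions at maximal rigid subcategories of\\[2pt] 2-Calabi--Yau triangulated categories}
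\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Iyama--Yoshino reductions of a 2-CY triangulated category at any two functorially finite maximal rigid subcategories are triangle equivalent. When one of the reductions is zero, this is the theorem of Zhou and Zhu that either all such subcategories are cluster tilting or none is. Our result extends to triangulated categories with a Serre functor, and it needs approximations on only one side for each subcategory. It is false without approximations, and it is false in every Calabi--Yau dimension $d\geq 3$.
\end{abstract}

\section{Introduction}

Cluster tilting subcategories of 2-Calabi--Yau (2-CY) triangulated categories are the categorical counterparts of clusters [BMRRT, BIRS, Am]. Some natural 2-CY categories have maximal rigid objects but no cluster tilting objects. This happens for many curve singularities [BIKR] and for cluster tubes [BMV]. For a functorially finite rigid subcategory $\R$ of a 2-CY category $\C$, the failure to be cluster tilting is measured by the reduction
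$$\C_\R=\{X\in\C\mid \Ext^1(\R,X)=0\}/\R$$
of Iyama and Yoshino [IY]. This is again a 2-CY triangulated category. It is zero exactly when $\R$ is cluster tilting, and it has no nonzero rigid object exactly when $\R$ is maximal rigid.
\medskip

Zhou and Zhu [ZZ, Theorem 2.6] proved that if one functorially finite maximal rigid subcategory is cluster tilting, then all of them are. The algebraic case is [BIRS, Theorem II.1.8]. Thus the vanishing of $\C_\R$ does not depend on the maximal rigid subcategory $\R$. For objects, this was later recovered from $\tau$-tilting theory [AIR], and relative versions were developed in [YZ, FGL]. Xu and Ouyang [XO] gave a sufficient condition for the vanishing in terms of the quiver of $\R$.

Nonzero reductions were studied by Iyama and Wemyss for Cohen--Macaulay modules over Gorenstein threefold singularities. In that setting the reductions are the singularity categories of maximal modification algebras [IW2]. These algebras are derived equivalent to each other [IW1], so the reductions are equivalent. This parallels Koll\'ar's theorem that terminal threefold flops preserve the analytic singularities [Ko]. The argument depends on endomorphism rings formed in a Frobenius model of $\C$.
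\medskip

Our purpose is to show that the whole category $\C_\R$ is an invariant of $\C$. For any two functorially finite maximal rigid subcategories $\R$ and $\R'$ of any 2-CY triangulated category, we construct a triangle equivalence
$$\C_\R\xrightarrow{\ \sim\ }\C_{\R'}$$
(Theorem \ref{main}). The subcategories may have infinitely many indecomposable objects, and no enhancement is used. It suffices that $\R$ be covariantly finite and $\R'$ contravariantly finite. The Calabi--Yau property enters only through the symmetry of the condition $\Ext^1(X,Y)=0$. Consequently the theorem also holds in any triangulated category with a Serre functor $\nu$, for the subcategories which are maximal among the rigid subcategories stable under $\nu[-2]$.

We then ask whether the remaining hypotheses can be removed. Without approximations, a maximal rigid subcategory can be smaller than its $\Ext^1$-perpendicular category, even when $\C$ has a cluster tilting subcategory (Theorem \ref{infinite}). For every $d\geq3$, there is a $d$-CY category with two maximal $d$-rigid objects whose reductions are inequivalent (Theorem \ref{higher}). So among the dimensions $d\geq 2$, the invariance of the reduction holds precisely for $d=2$. For $d\geq 4$ one of our two reductions is zero, so the analogue of [ZZ, Theorem 2.6] fails as well. For $d=3$ both are nonzero, and we do not decide whether that weaker statement survives.
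\medskip

Section 2 fixes the setting and compares two maximal rigid subcategories. The equivalence is constructed in Section 3. Section 4 treats subcategories without approximations, and Section 5 treats higher Calabi--Yau dimensions.

\section{Relations between two maximal rigid subcategories}

Let $\C$ be a triangulated category with shift $[1]$, and write $\Ext^i(X,Y)=\Hom(X,Y[i])$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. We write $\X*\mathcal Y$ for the class of objects $E$ admitting a triangle $X\to E\to Y\to X[1]$ with $X\in\X$ and $Y\in\mathcal Y$. This operation is associative. For $\R\subset\Z$, we denote by $\Z/\R$ the quotient by the morphisms which factor through an object of $\R$. A subcategory $\R$ is contravariantly (covariantly) finite if every object has a right (left) $\R$-approximation, and functorially finite if it is both.

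In Sections 2 and 3 we fix a triangle autoequivalence $G$ of $\C$ such that, for all objects $X$ and $Y$,
\begin{equation}\label{sym}
\Ext^1(X,Y)=0\iff \Ext^1(Y,GX)=0.
\end{equation}
If $\C$ is Hom-finite over a field $k$ and has a Serre functor $\nu$, so that $D\Hom(X,Y)\cong\Hom(Y,\nu X)$ with $D=\Hom_k(-,k)$, we take $G=\nu[-2]$. Such a category is $d$-CY if $\nu\cong[d]$. \emph{In the 2-CY case we take $G=\mathrm{id}$.} The category $\C^{\rm op}$ satisfies (\ref{sym}) with $G^{-1}$, so we may argue by duality.

\begin{defn}
Let $\R$ be a subcategory of $\C$.
\begin{enumerate}
\item $\R$ is rigid if $\Ext^1(\R,\R)=0$, and $G$-rigid if in addition $G\R=\R$.
\item $\R$ is maximal rigid (maximal $G$-rigid) if it is maximal among the rigid ($G$-rigid) subcategories.
\item $\R$ is cluster tilting if it is functorially finite and
$$\R=\{X\mid\Ext^1(\R,X)=0\}=\{X\mid \Ext^1(X,\R)=0\}.$$
\end{enumerate}
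\end{defn}

By (\ref{sym}), cluster tilting subcategories are maximal $G$-rigid. For a $G$-rigid subcategory $\R$, condition (\ref{sym}) allows us to put
$$\Z(\R)=\{X\mid\Ext^1(\R,X)=0\}=\{X\mid\Ext^1(X,\R)=0\},\qquad \C_\R=\Z(\R)/\R.$$
The subcategory $\Z(\R)$ is closed under extensions. The long exact sequences show that it contains the cocone of every right $\R$-approximation and the cone of every left $\R$-approximation. Hence
\begin{equation}\label{tors}
\begin{aligned}
\C&=\R[-1]*\Z(\R)&&\text{if $\R$ is contravariantly finite,}\\
\C&=\Z(\R)*\R[1]&&\text{if $\R$ is covariantly finite.}
\end{aligned}
\end{equation}

If $\R$ is functorially finite, then $\C_\R$ is triangulated as follows [IY, Theorem 4.2]. The shift $X\sh1$ is defined by a triangle
$$X\longrightarrow R\longrightarrow X\sh1\xrightarrow{\ \gamma_X\ }X[1]$$
whose first map is a left $\R$-approximation. For $W,X\in\Z(\R)$, composition with $\gamma_X$ gives a natural isomorphism
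\begin{equation}\label{ext}
\Hom_{\C_\R}(W,X\sh1)\xrightarrow{\ \sim\ }\Ext^1(W,X).
\end{equation}
Up to isomorphism, the triangles of $\C_\R$ are the sequences $X\to Y\to W\xrightarrow{h}X\sh1$ for which $X\to Y\to W\xrightarrow{\gamma_Xh}X[1]$ is a triangle of $\C$ with $X,Y,W\in\Z(\R)$.
\medskip

For 2-CY categories the next lemma is [ZZ, Lemma 2.4]; see also [BIRS]. We repeat that argument with two objects in place of one.

\begin{lem}\label{two}
Let $\R$ be a maximal $G$-rigid subcategory which is contravariantly finite or covariantly finite. Then every $G$-rigid subcategory $\X$ is contained in both $\R*\R[1]$ and $\R[-1]*\R$.
\end{lem}

\begin{proof}
By duality we may assume that $\R$ is contravariantly finite. For $i=1,2$, take a triangle $Y_i\to R_i\to X_i\to Y_i[1]$ in which $X_i\in\X$ and $R_i\to X_i$ is a right $\R$-approximation. Then $Y_i\in\Z(\R)$, so the sequence
$$\Hom(Y_1,R_2)\to\Hom(Y_1,X_2)\to\Ext^1(Y_1,Y_2)\to0$$
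is exact. A morphism $Y_1\to X_2$ extends to $R_1$ because $\Ext^1(X_1,X_2)=0$, and the extension lifts to $R_2$. Thus $\Ext^1(Y_1,Y_2)=0$.

The class of all these cocones is stable under $G$ and $G^{-1}$. Together with $\R$ it therefore generates a $G$-rigid subcategory, which equals $\R$ by maximality. This gives $\X\subset\R*\R[1]$. Replacing $\X$ by $\X[1]$ gives the other inclusion.
\end{proof}

\section{Equivalence of the reductions}

We first isolate what the construction needs. Let $\R\subset\Z$ and $\R'\subset\Z'$ be subcategories of $\C$ such that $\Z$ and $\Z'$ are closed under extensions and
$$\Ext^1(\R,\Z)=\Ext^1(\Z,\R)=0=\Ext^1(\R',\Z')=\Ext^1(\Z',\R').$$
Up to and including Lemma \ref{exact}, we assume that
\begin{align}
\R'&\subset\R*\R[1],&\R&\subset\R'[-1]*\R',\label{L1}\\
\Z'&\subset\Z*\R[1],&\Z&\subset\R'[-1]*\Z'.\label{L2}
\end{align}
These assumptions are unchanged if we pass to $\C^{\rm op}$ and exchange the primed and unprimed subcategories.

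\begin{lem}\label{factor}
Let $X\in\Z$ and $Y\in\Z'$.
\begin{enumerate}
\item Every morphism from $X$ to an object of $\R'$ factors through $\R$. So does every morphism from an object of $\R'[-1]*\R$ to $X$.
\item A morphism $X\to Y$ factors through $\R$ if and only if it factors through $\R'$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (1) follows from $\R'\subset\R*\R[1]$ and $\Hom(X,\R[1])=0$. The second follows from
$$\R'[-1]*\R\subset\R[-1]*\R*\R=\R[-1]*\R$$
and $\Hom(\R[-1],X)=0$. Dually to the first claim, every morphism from an object of $\R$ to $Y$ factors through $\R'$. This and (1) give (2).
\end{proof}

Let $H(X,Y)$ be the quotient of $\Hom(X,Y)$ by the morphisms in Lemma \ref{factor}(2). It is a bifunctor on $(\Z/\R)^{\rm op}\times\Z'/\R'$.

We call $\eta:X\to X'$ a \emph{reflection} of $X\in\Z$ if it occurs in a triangle
\begin{equation}\label{refl}
R'[-1]\xrightarrow{\ a\ }X\xrightarrow{\ \eta\ }X'\xrightarrow{\ b\ }R'
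\qquad\text{with } X'\in\Z',\ R'\in\R'.
\end{equation}
Reflections exist by (\ref{L2}). The first part of the next lemma is the usual adjunction attached to a cotorsion pair (compare [IY, Na]). The second part is the main step.

\begin{lem}\label{bij}
Let $\eta:X\to X'$ be a reflection.
\begin{enumerate}
\item For $Y\in\Z'$, every morphism $X\to Y$ factors through $\eta$, and composition with $\eta$ is a bijection $\Hom_{\Z'/\R'}(X',Y)\to H(X,Y)$.
\item For $W\in\Z$, composition with $\eta$ is a bijection $\Hom_{\Z/\R}(W,X)\to H(W,X')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim, and hence surjectivity, follows from $\Hom(R'[-1],Y)=0$. Suppose that $g:X'\to Y$ satisfies $g\eta=vu$, where $u:X\to R_1'$ and $R'_1\in\R'$. Write $u=u'\eta$. Then $(g-vu')\eta=0$, so $g-vu'$ factors through $b$. Hence $g$ factors through $\R'$.

(2) Let $g:W\to X'$. By Lemma \ref{factor} we can write $bg=vu$ with $u:W\to R$, $v:R\to R'$ and $R\in\R$. Since $\Ext^1(R,X)=0$, we have $v=bv'$ for some $v':R\to X'$. Then $b(g-v'u)=0$, so $g-v'u$ factors through $\eta$. This proves surjectivity.

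Now let $f:W\to X$ satisfy $\eta f=vu$ with $u:W\to R$, $v:R\to X'$ and $R\in\R$. Form a triangle
$$R'[-1]\longrightarrow N\xrightarrow{\ p\ }R\xrightarrow{\ bv\ }R'.$$
Since $bvu=b\eta f=0$, there is $u':W\to N$ with $u=pu'$. Since $bvp=0$, there is $w:N\to X$ with $vp=\eta w$. Then
$$\eta(f-wu')=vu-vpu'=0,$$
so $f-wu'$ factors through $a$. Both $N$ and $R'[-1]$ belong to $\R'[-1]*\R$. By Lemma \ref{factor}, $w$ and $a$ factor through $\R$. Hence so does $f$.
\end{proof}

Choose a reflection $\eta_X:X\to FX$ for each $X\in\Z$. For $f:W\to X$ in $\Z$, let $Ff$ be the class of a morphism $f':FW\to FX$ with $f'\eta_W=\eta_Xf$. By Lemma \ref{bij}(1), this defines an additive functor
$$F:\Z/\R\longrightarrow\Z'/\R',$$
and another choice of reflections gives a canonically isomorphic functor.

\begin{prop}\label{equiv}
The functor $F$ is an equivalence.
\end{prop}

\begin{proof}
On morphisms, $F$ is given by the bijections
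$$\Hom_{\Z/\R}(W,X)\cong H(W,FX)\cong\Hom_{\Z'/\R'}(FW,FX)$$
of Lemma \ref{bij}, so it is fully faithful. Let $Y\in\Z'$. By (\ref{L2}) there is a triangle $R\to X\to Y\to R[1]$ with $X\in\Z$ and $R\in\R$. The dual of Lemma \ref{bij}(2) says that $Y$ represents the functor $H(X,-)$ on $\Z'/\R'$. So does $FX$, by Lemma \ref{bij}(1). Thus $Y\cong FX$.
\end{proof}

The bifunctor $\Ext^1$ descends to $\Z/\R$ and to $\Z'/\R'$. We show next that $F$ respects it.

\begin{lem}\label{exact}
Let $W,X\in\Z$.
\begin{enumerate}
\item For $\delta:W\to X[1]$ there is a unique $\varphi(\delta):FW\to (FX)[1]$ with $\varphi(\delta)\eta_W=\eta_X[1]\delta$. The resulting map
$\varphi:\Ext^1(W,X)\to\Ext^1(FW,FX)$
is an isomorphism, natural in $W$ and $X$.
\item If $X\xrightarrow{f}Y\xrightarrow{g}W\xrightarrow{\delta}X[1]$ is a triangle, then there is a triangle
$$FX\xrightarrow{\ f'\ }Y'\xrightarrow{\ g'\ }FW\xrightarrow{\varphi(\delta)}(FX)[1]$$
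and an isomorphism $FY\cong Y'$ in $\Z'/\R'$ which identifies $Ff$ with $f'$ and $Fg$ with $g'$.
\end{enumerate}
\end{lem}

\begin{proof}
We attach subscripts $X$ and $W$ to the data in (\ref{refl}).

(1) The map $a_W$ factors through $\R$, and $\Ext^1(\R,X)=0$. So $\delta a_W=0$ and $\delta$ factors through $\eta_W$. This gives the existence of $\varphi(\delta)$. Uniqueness follows from $\Ext^1(R'_W,FX)=0$, and it implies additivity and naturality.

If $\varphi(\delta)=0$, then $\eta_X[1]\delta=0$, so $\delta$ factors through a morphism $W\to R'_X$. The latter factors through $\R$, whence $\delta=0$. Finally, let $\delta':FW\to(FX)[1]$. Since $\Ext^1(FW,R'_X)=0$, we have $\delta'=\eta_X[1]\delta''$ for some $\delta'':FW\to X[1]$. Then $\delta'=\varphi(\delta''\eta_W)$.

(2) Complete $\varphi(\delta)$ to a triangle as displayed. Then $Y\in\Z$ and $Y'\in\Z'$ by closure under extensions. Apply the $3\times3$ lemma [BBD, Proposition 1.1.11] to the commutative square in (1). It gives a morphism of triangles $(\eta_X,y,\eta_W)$ such that the cone of $y:Y\to Y'$ is an extension of $R'_W$ by $R'_X$. This cone lies in $\R'$, so $y$ is a reflection of $Y$. The claim follows from $yf=f'\eta_X$, $\eta_Wg=g'y$ and Lemma \ref{bij}(1).
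\end{proof}

We can now prove the main result. Recall that in a 2-CY category, maximal $G$-rigid means maximal rigid.

\begin{thm}\label{main}
Let $\C$ be a triangulated category satisfying (\ref{sym}). Let $\R$ and $\R'$ be maximal $G$-rigid subcategories, with $\R$ covariantly finite and $\R'$ contravariantly finite. Then both are functorially finite, and $F$ is a triangle equivalence
$$\C_\R\xrightarrow{\ \sim\ }\C_{\R'}.$$
\end{thm}

\begin{proof}
Put $\Z=\Z(\R)$ and $\Z'=\Z(\R')$. Lemma \ref{two} gives (\ref{L1}), and (\ref{tors}) gives (\ref{L2}). So Proposition \ref{equiv} and Lemma \ref{exact} apply.

We first show that $\R'$ is covariantly finite. For $X\in\Z$, a left $\R$-approximation gives a triangle $X\to R\to W\to X[1]$ with $W\in\Z$. Lemma \ref{exact} turns it into a triangle $FX\to Y'\to FW\to(FX)[1]$ in which $Y'\cong FR$ is zero in $\Z'/\R'$. Thus $Y'\in\R'$. As $\Ext^1(FW,\R')=0$, the map $FX\to Y'$ is a left $\R'$-approximation. By Proposition \ref{equiv}, every object of $\Z'$ is a direct summand of some $FX\oplus R'$ with $R'\in\R'$, and so has a left $\R'$-approximation.

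For arbitrary $M\in\C$, choose by (\ref{tors}) a triangle $R'[-1]\to M\to Y\to R'$ with $Y\in\Z'$ and $R'\in\R'$. Every morphism from $M$ to an object of $\R'$ factors through $Y$. Composing $M\to Y$ with a left $\R'$-approximation of $Y$ therefore gives one of $M$. Hence $\R'$ is functorially finite. By duality, so is $\R$.

Both reductions are now triangulated. By (\ref{ext}) and Lemma \ref{exact}(1), we have isomorphisms
\begin{align*}
\Hom_{\C_{\R'}}(FW,F(X\sh1))&\cong\Hom_{\C_\R}(W,X\sh1)\cong\Ext^1(W,X)\\
&\cong\Ext^1(FW,FX)\cong\Hom_{\C_{\R'}}(FW,(FX)\sh1),
\end{align*}
natural in $W$ and $X$. Since $F$ is an equivalence, the Yoneda lemma gives a natural isomorphism $\alpha_X:F(X\sh1)\to(FX)\sh1$ such that
$$\gamma_{FX}\,\alpha_X\,Fh=\varphi(\gamma_Xh)\qquad\text{for all }h:W\to X\sh1 .$$
Lemma \ref{exact}(2) now says that $(F,\alpha)$ takes triangles to triangles.
\end{proof}

\begin{cor}
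Under the assumptions of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item $\R$ is cluster tilting if and only if $\R'$ is.
\item If $\C$ is Krull--Schmidt, then $F$ induces a bijection from the isomorphism classes of indecomposable objects in $\Z(\R)\setminus\R$ to those in $\Z(\R')\setminus\R'$. It preserves the groups $\Ext^1$ between these objects.
\end{enumerate}
\end{cor}

\begin{proof}
The subcategory $\R$ is cluster tilting exactly when $\C_\R=0$. In the Krull--Schmidt case, the objects in (2) are the indecomposable objects of the two reductions.
\end{proof}

For 2-CY categories, part (1) recovers [ZZ, Theorem 2.6]. The example in [ZZ, Remark 2.7] shows that stability under $G$ cannot be omitted in general.

\section{Maximal rigid subcategories without approximations}

From now on $k$ is an algebraically closed field. One might hope that, in the presence of a cluster tilting subcategory, every maximal rigid subcategory $\R$ at least satisfies $\Z(\R)=\R$. This is not so. The example combines a thread quiver in the sense of [BR] with the leapfrog configuration of [HJ].

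\begin{thm}\label{infinite}
There is a Hom-finite Krull--Schmidt 2-CY triangulated category which has a cluster tilting subcategory and a maximal rigid subcategory $\R$ with $\Z(\R)\neq\R$.
\end{thm}

\begin{proof}
Order the set $I=\mathbb Z\cup\{\omega\}$ by
$$0\prec1\prec2\prec\cdots\prec-2\prec-1\prec\omega.$$
Consider functors $M$ from $I$ to finite-dimensional vector spaces, equipped with an extra linear map $z:M(0)\to M(\omega)$. For $n\geq1$, let $\cH_n$ be the category of those for which $M(i)\to M(j)$ is invertible whenever $n\preceq i\preceq j\preceq-n$. It is the category of representations of an affine quiver of type $\widetilde A_{2n,1}$.

Put $\cH=\bigcup_n\cH_n$. The projective and injective objects of $\cH_n$ remain projective and injective in $\cH$, because they represent the evaluation functors and their duals. So $\cH$ is Hom-finite and hereditary, with enough projectives and injectives, and the Nakayama functor gives a Serre functor $\nu$ on $\D^b(\cH)$.

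The orbit category $\C=\D^b(\cH)/\nu[-2]$ is a 2-CY triangulated category [Ke1, Section 9.9]. Let $\mathcal P$ be the subcategory of projectives. As in [BMRRT], the indecomposable objects of $\C$ are those of $\cH$ and of $\mathcal P[1]$. For $M,N\in\cH$ and $P\in\mathcal P$ we have
$$\Ext^1_\C(M,N)=\Ext^1_\cH(M,N)\oplus D\Ext^1_\cH(N,M),\qquad\Ext^1_\C(P[1],N)=\Hom_\cH(P,N).$$
Thus $\mathcal P$ is rigid and $\C=\mathcal P*\mathcal P[1]$. So $\mathcal P$ is cluster tilting [ZZ, Remark 2.3].

The category $\cH_n$ has one tube of rank $2n$, and its other tubes are homogeneous. On the former $z$ is invertible. After identifying $0$ with $\omega$, the rigid indecomposable objects of this tube are the thin modules supported on proper cyclic intervals. Viewed in $\mathbb Z$, such a support is either a finite interval or the complement of one. Two of these modules have no extensions in either direction exactly when their supports are nested, or are disjoint and not adjacent.

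Write $U[a,b]$ for the module with support $\{a,a+1,\dots,b\}$, and put
$$\R=\add\{U[-m,m],\ U[-m,m+1]\mid m\geq0\}.$$
The supports form a chain $J_0\subset J_1\subset\cdots$ with $|J_r|=r+1$, so $\R$ is rigid. We check that every indecomposable rigid object $X\notin\R$ has an extension with $\R$.
\begin{itemize}
\item If $X=P[1]$, then $\Hom(P,U[-m,m])\neq0$ for large $m$.
\item If $X\in\cH_n$ is not regular, then its defect $c=\dim X(0)-\dim X(\omega)$ is nonzero. The Euler form gives $\chi(U[-n,n],X)=c=-\chi(X,U[-n,n])$. One of these two values is negative, so there is an extension.
\item If $X$ is regular with cofinite support, then for large $m$ its support meets $[-m,m]$, and neither set contains the other.
\item If $X=U[a,b]$, take the least $r$ with $[a,b]\subset J_r$. Then $r\geq1$. The interval $[a,b]$ contains the point of $J_r\setminus J_{r-1}$ and misses the other end of $J_r$. So $[a,b]$ and $J_{r-1}$ are not nested, and they meet or are adjacent.
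\end{itemize}
Hence $\R$ is maximal rigid. The objects of the homogeneous tubes lie in $\Z(\R)\setminus\R$.
\end{proof}

By Theorem \ref{main}, this $\R$ is neither covariantly nor contravariantly finite.

\section{Reductions in higher Calabi--Yau dimensions}

In this section $k$ has characteristic zero. An object $R$ of a $d$-CY category $\C$ is \emph{$d$-rigid} if $\Ext^i(R,R)=0$ for $0<i<d$. It is \emph{maximal $d$-rigid} if, in addition, $R\oplus X$ is $d$-rigid only for $X\in\add R$. The reduction at a $d$-rigid object $R$ is
$$\C_R=\{X\mid\Ext^i(R,X)=0\text{ for }0<i<d\}/\add R.$$
It is triangulated as in Section 2 [IY]. The object $R$ is \emph{$d$-cluster tilting} if $\C_R=0$.

\begin{thm}\label{higher}
For every $d\geq3$ there is a Hom-finite Krull--Schmidt $d$-CY triangulated category with two basic maximal $d$-rigid objects whose reductions are not triangle equivalent. The first object has three indecomposable summands and the second has one. For $d\geq4$, the first is $d$-cluster tilting and the second is not.
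\end{thm}

We use the algebra of Bondal and Kuznetsov [Ku],
$$A=k\Big(1\ \overset{x_1}{\underset{y_1}{\rightrightarrows}}\ 2\ \overset{x_2}{\underset{y_2}{\rightrightarrows}}\ 3\Big)\Big/(x_1y_2,\ y_1x_2).$$
It is gentle of global dimension $2$. It is known to have presilting complexes which cannot be completed to silting complexes [LZ, JSW], and the idea of using its surface comes from that work.

Let $\sigma$ be the involution of $A$ exchanging $x_i$ and $y_i$, and let $\nu$ be the Serre functor of $\D^b(A)$. Let $E$ be the module of dimension vector $(1,1,1)$ with $x_i=1$ and $y_i=0$. It has the projective resolution
$$0\to P_3\xrightarrow{x_2}P_2\xrightarrow{y_1}P_1\to E\to0,$$
so $\RHom(E,N)=(N_1\xrightarrow{y_1}N_2\xrightarrow{x_2}N_3)$ for a module $N$. Taking $N=E$, $\sigma E$ and $A$ gives
\begin{equation}\label{E}
\Ext^*(E,E)=k,\qquad \Ext^*(E,\sigma E)=k[-2],\qquad \nu E\cong\sigma E[2].
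\end{equation}
Let $M$ be the cokernel of the injection $x_1-y_1:P_2\to P_1$. It has dimension vector $(1,1,0)$, and the two resolutions give
\begin{equation}\label{M}
\Ext^*(E\oplus\sigma E,M)=0,\qquad \Ext^*(M,M)=k\oplus k[-1],\qquad\nu M\cong M[1].
\end{equation}
If $X\in\D^b(A)$ has dimension vector $(v_1,v_2,v_3)$, then
\begin{equation}\label{euler}
\chi(E,X)=\chi(X,E)=v_1-v_2+v_3,\qquad\chi(X,X)=(v_1-v_2+v_3)^2 .
\end{equation}

We recall the geometric model of $\D^b(A)$ from [OPS, Sections 1--5], with gradings expressed by a line field as in [HKK, LP]. It consists of the ribbon surface $\Sigma$ of $A$, marked points on its boundary, and a line field. Angles and winding numbers are measured in units of $\pi$.
\begin{itemize}
\item[(a)] An indecomposable object is a band object or a string object. Band objects correspond to closed curves of winding number zero with local systems, and they satisfy $\nu X\cong X[1]$. String objects correspond, up to shift, to homotopy classes of noncontractible arcs between marked points. The shift is fixed by a grading, that is, a continuous real lift of the angle between the line field and the arc.
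\item[(b)] For arcs in minimal position, the spaces $\Ext^*$ have bases given by the identity maps and the intersections, including self-intersections. A common endpoint contributes one morphism, in one of the two directions. An interior crossing contributes one in each direction. Their degrees are $\lceil\Delta\rceil$ and $\lceil-\Delta\rceil$, where $\Delta\notin\mathbb Z$ is the difference of the gradings of the two branches.
\item[(c)] The cone of the morphism at a common endpoint corresponds to the concatenation of the two arcs.
\end{itemize}

The ribbon graph of $A$ has two vertices, given by the paths $x_1x_2$ and $y_1y_2$. They are joined by three edges $1,2,3$, which occur in the same order at both vertices. So $\Sigma$ is a torus with one boundary component and two marked points. The involution $\sigma$ acts on $\Sigma$ preserving the orientation, exchanging the marked points and reversing each edge.

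The simple closed curves $c_{12}$ and $c_{23}$ formed by the edges $1,2$ and $2,3$ meet once. They carry the band objects $P_2\to P_1$ and $P_3\to P_2$, so their winding numbers vanish. As they form a basis of $H_1(\Sigma)$, the line field is homotopic to a constant one on a flat torus. Therefore every simple closed curve has winding number $0$ or $\pm2$.

\begin{lem}\label{class}
Let $X\in\D^b(A)$ be indecomposable with $\Ext^i(X,X)=0$ for $i=1,2,3$. Then either $X$ is a shift of $E$ or $\sigma E$, or else $\sigma X\cong X$ and $\Ext^*(E,X)\neq0$.
\end{lem}

\begin{proof}
A band object has $\Ext^1(X,X)=D\End(X)\neq0$. So $X$ is given by an arc, which we put in minimal position.

Suppose that the arc has an interior self-crossing. Choose one for which the loop between the two passages is simple. Let $\Delta$ be the change of the grading along this loop, and let $w\in\{0,\pm2\}$ be the winding number of the loop with its corner rounded. Then $|\Delta-w|<1$, so $0<|\Delta|<3$. By (b), $X$ has a self-extension of degree $\lceil|\Delta|\rceil\in\{1,2,3\}$, a contradiction. Hence the arc is simple.

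Consider simple arcs with distinct endpoints. By (b) their objects $Y$ satisfy $\Ext^*(Y,Y)=k$, so $\chi(E,Y)=\pm1$ by (\ref{euler}). The mapping class group of $\Sigma$ acts transitively on the nonseparating arcs of this kind. It is generated by the Dehn twists along $c_{12}$ and $c_{23}$, which commute with $\sigma$. Since the edge $1$ is $\sigma$-invariant, so are all these arcs. As $\sigma$ preserves cohomological degrees, their objects satisfy $\sigma Y\cong Y$. The separating arcs are homotopic to the two boundary segments. These must correspond to $E$ and $\sigma E$, which are exceptional and are not shifts of each other.

It remains to exclude a simple arc with equal endpoints. Slide one end along the boundary, away from the other end, to the second marked point. This exhibits the arc as the concatenation of a boundary segment and a different simple arc with distinct endpoints. Applying $\sigma$ if necessary, we may assume that these correspond to $E$ and to an object $Y$ with $\sigma Y\cong Y$ or $Y=\sigma E$. They meet only at their endpoints. By (b) and (\ref{euler}),
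$$\Ext^*(E,Y)=k[-p],\qquad\Ext^*(Y,E)=k[-q]$$
for some integers $p,q$. Put $s=p+q$. If $Y=\sigma E$, then $s=4$. If $\sigma Y\cong Y$, then $\Ext^p(E,Y)=D\Ext^{2-p}(Y,E)$ by (\ref{E}), so $s=2$.

By (c) there is a triangle $U\xrightarrow{f}V\to X\to U[1]$ with $f\neq0$, where $U,V$ are shifts of $E,Y$ in some order. Here $\Ext^*(U,V)=kf$ and $\Ext^*(V,U)=k[-s]$. Thus $\Ext^*(U,X)=0$, and
$$\Ext^*(X,X)\cong\Ext^*(V,X)=k\oplus k[1-s].$$
So $X$ has a self-extension of degree $1$ or $3$, a contradiction.
\end{proof}

Now let $d\geq4$. Represent $\RHom_{A^e}(A,A^e)[d]$ by a complex $\theta$ of finitely generated projective bimodules in degrees $-d$, $1-d$ and $2-d$. The dg algebra
$$\Pi=\bigoplus_{n\geq0}\theta^{\otimes_An}$$
is homologically smooth and bimodule $(d+1)$-CY [Ke2, Theorem 4.8]. It vanishes in positive degrees, is finite-dimensional in each degree, and has $\Pi^0=A$. Let $\D_{fd}(\Pi)$ consist of the dg modules with finite-dimensional total cohomology, and put $\C_d=\per\Pi/\D_{fd}(\Pi)$. We use the following results of Guo [G, Sections 2 and 4], which extend those of [Am].
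\begin{itemize}
\item $D\Hom(N,X)\cong\Hom(X,N[d+1])$ for $N\in\D_{fd}(\Pi)$ and $X\in\D(\Pi)$.
\item $\C_d$ is Hom-finite, Krull--Schmidt and $d$-CY. The image $T$ of $\Pi$ is $d$-cluster tilting, with endomorphism algebra $A$.
\item Every object of $\C_d$ comes from $\add\Pi*\add\Pi[1]*\cdots*\add\Pi[d-1]$.
\item The functor $\pi=-\otimes^L_A\Pi:\D^b(A)\to\C_d$ induces a fully faithful functor on the orbit category $\D^b(A)/\nu[-d]$.
\end{itemize}

The next proof adapts the method used in [KMV] to grade rigid modules.

\begin{lem}\label{grade}
Every $X\in\C_d$ with $\Ext^1(X,X)=0$ is isomorphic to $\pi Y$ for some $Y\in\D^b(A)$.
\end{lem}

\begin{proof}
Lift $X$ to $\add\Pi*\cdots*\add\Pi[d-1]$. A morphism $X\to X[1]$ in $\per\Pi$ vanishes in $\C_d$, so it factors through some $N\in\D_{fd}(\Pi)$. As $X$ has no cohomology in positive degrees, we may truncate and assume the same of $N$. Then $\Hom(N,X[1])=D\Hom(X,N[d])=0$. Hence $\Ext^1(X,X)=0$ also in $\per\Pi$.

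Represent $X$ by an iterated cone of shifts of summands of $\Pi$, with differential $\partial$. As a graded module, $X=P\otimes_A\Pi$ for a finite-dimensional graded projective $A$-module $P$. Let $e$ be the derivation of $\Pi$ which multiplies $\theta^{\otimes n}$ by $n$. The commutator $[\partial,1\otimes e]$ is a closed $\Pi$-linear map of degree $1$. So it equals $[\partial,h]$ for a $\Pi$-linear map $h$ of degree $0$. The operator $\nabla=1\otimes e-h$ commutes with $\partial$ and satisfies
$$\nabla(xa)=\nabla(x)a+x\,e(a)\qquad(x\in X,\ a\in\Pi).$$
Since $X$ is finite-dimensional in each degree, it is the direct sum of the generalized eigenspaces $X(\lambda)$ of $\nabla$. These are subcomplexes, and $X(\lambda)\theta^{\otimes n}\subset X(\lambda+n)$. Choose a set $\Lambda$ of representatives of $k/\mathbb Z$ and put $X_n=\bigoplus_{\lambda\in\Lambda}X(\lambda+n)$. This is a second grading of $X$, compatible with $\partial$ and with the tensor grading of $\Pi$.

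Forget $\partial$ for a moment. Then $X$ is a finitely generated bigraded module which is projective, so it is a summand of a finite sum of bigraded shifts of $\Pi$. It follows that, for large $n$, the $A$-module $X_n$ is finite-dimensional and projective, the multiplication $X_n\otimes_A\Pi\to X_{\geq n}$ is bijective, and $X/X_{\geq n}$ is finite-dimensional. Indeed, these statements hold for shifts of $\Pi$ and pass to summands. The multiplication respects the differentials, so $X\cong\pi X_n$ in $\C_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher} for $d\geq4$]
We compare $T$ with $\pi E$. By (\ref{E}), for $X\in\D^b(A)$ we have
\begin{equation}\label{orbit}
\Ext^i(\pi E,\pi X)=\bigoplus_{n\in\mathbb Z}\Ext^{i+n(d-2)}(\sigma^nE,X).
\end{equation}
Thus $\Ext^i(\pi E,\pi E)\neq0$ exactly when $i\equiv0$ or $d\pmod{2d-4}$. In particular, $\pi E$ is $d$-rigid. Its endomorphism algebra is $k$ for $d>4$ and $k[t]/(t^2)$ for $d=4$, so it is indecomposable.

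Let $X'$ be indecomposable with $\pi E\oplus X'$ $d$-rigid. By Lemma \ref{grade}, $X'\cong\pi X$. The object $X$ is indecomposable, and $\Ext^i(X,X)$ is a summand of $\Ext^i(X',X')$. Since $d\geq 4$, Lemma \ref{class} applies to $X$.

Suppose that $\sigma X\cong X$ and $\Ext^p(E,X)\neq0$. Then (\ref{orbit}) is nonzero for all $i\equiv p\pmod{d-2}$, and so for some $0<i<d$. This is impossible. Hence $X$ is a shift of $E$ or $\sigma E$. As $\pi\sigma E\cong\pi E[d-2]$, we get $X'\cong\pi E[j]$ for some $j$. The $d-1$ consecutive integers $j+1,\dots,j+d-1$ must avoid $0$ and $d$ modulo $2d-4$. This forces $j\equiv0\pmod{2d-4}$, so $X'\cong\pi E$.

Therefore $\pi E$ is maximal $d$-rigid. It is not $d$-cluster tilting, because $\pi M\neq0$ and $\Ext^*(\pi E,\pi M)=0$ by (\ref{M}).
\end{proof}

To reach dimension $3$, we tensor $\C_4$ with an exterior algebra. For this we need the Calabi--Yau property at the dg level. A stronger form of it is proved in [KL, Theorem B]; we include a short argument for what we use.

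\begin{lem}\label{dg}
There is a dg algebra $B$ with $\C_d\simeq\per B$ and $DB\cong B[d]$ in the derived category of $B$-bimodules.
\end{lem}

\begin{proof}
Let $\cN\subset\D(\Pi)$ be the localizing subcategory generated by $\D_{fd}(\Pi)$, which consists of compact objects. Localizing at $\cN$ gives a homological epimorphism $\Pi\to B$ in the homotopy category of dg algebras. The functor $-\otimes_\Pi^LB$ has kernel $\cN$, and $\D(B)$ is the right orthogonal of $\cN$. Since $\C_d$ is idempotent complete, $\per B\simeq\C_d$.

The bimodule Calabi--Yau property gives a natural morphism of left $\Pi$-modules
$$DN[-d-1]\longrightarrow\Hom_k(N,\Pi)\otimes^L_{\Pi^e}\Pi[-d-1]\cong\RHom_\Pi(N,\Pi),$$
induced by $\Pi\otimes DN\to\Hom_k(N,\Pi)$. It is invertible for $N\in\D_{fd}(\Pi)$. As $DN=\RHom_\Pi(N,D\Pi)$, it comes from a bimodule morphism $D\Pi[-d-1]\to\Pi$. The cone of this morphism is right orthogonal to $\cN$. Its source is a union of finite-dimensional truncations, so it lies in $\cN$. Hence the cone is $B$.

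Dualizing gives a triangle of bimodules $\Pi[d]\to DB\to D\Pi\to\Pi[d+1]$. Applying $-\otimes_\Pi^LB$ yields $B[d]\cong DB$ as $\Pi$-$B$-bimodules. Restriction along a homological epimorphism is fully faithful, so they are isomorphic as $B$-bimodules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher} for $d=3$]
Take $B$ as in Lemma \ref{dg} for $\C_4$. Let $K=k[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ in degree $-1$ and zero differential, and put
$$\C'=\per(B\otimes K).$$
Since $DK\cong K[-1]$, we have $D(B\otimes K)\cong(B\otimes K)[3]$ as bimodules. So $\C'$ is Hom-finite, Krull--Schmidt and 3-CY.

Let $\iota=-\otimes K:\C_4\to\C'$, and let $\rho$ be its right adjoint, the restriction. The augmentation $K\to k$ induces a left inverse of $\iota$, so $\iota X\cong\iota Y$ implies $X\cong Y$. We have
\begin{equation}\label{tensor}
\Ext^i(\iota X,\iota Y)=\Ext^i(X,Y)\oplus\Ext^{i+1}(X,Y)\varepsilon .
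\end{equation}
In particular $\End(\iota X)$ is a square-zero extension of $\End(X)$, and $\iota$ preserves indecomposability.

The kernel of the multiplication $K\otimes K\to K$ is isomorphic to $K[1]$ as a bimodule. So every $Y\in\C'$ lies in a triangle
\begin{equation}\label{operator}
Y[1]\longrightarrow\iota\rho Y\longrightarrow Y\longrightarrow Y[2].
\end{equation}
The last map is the analogue of the cohomology operator of a hypersurface [Ei]. If $Y$ is 3-rigid, this map vanishes. Then $Y$ is a summand of $\iota\rho Y$, and hence $Y\cong\iota X$ for some $X$. By (\ref{tensor}), $\iota X$ is 3-rigid exactly when $X$ is 4-rigid. Thus $\iota$ gives a bijection between the 4-rigid objects of $\C_4$ and the 3-rigid objects of $\C'$, compatible with direct sums. Consequently
$$T'=\iota T\qquad\text{and}\qquad E'=\iota\pi E$$
are maximal 3-rigid, with three indecomposable summands and one respectively.

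We claim that $Y\sh2\cong Y$ for every $Y\in\C'_{T'}$. By adjunction, $\Ext^i(T,\rho Y)=0$ for $i=1,2$. The cocone $U$ of a right $\add T$-approximation of $\rho Y$ therefore satisfies $\Ext^i(T,U)=0$ for $i=1,2,3$. Hence $U\in\add T$. Writing $\T'=\add T'$, we obtain $\iota\rho Y\in\T'*\T'[1]$. By (\ref{operator}), $Y\in\T'*\T'[1]*\{Y[2]\}$. So there are triangles
$$Y\to T'_1\to Y_1\to Y[1],\qquad Y_1\to T'_0\to Y\to Y_1[1]$$
with $T'_0,T'_1\in\T'$. The first gives $\Ext^1(T',Y_1)=0$ and the second gives $\Ext^2(T',Y_1)=0$. Thus $Y_1$ lies in the reduction, where $Y_1\cong Y\sh1$ and $Y\cong Y_1\sh1$. This proves the claim.

On the other hand, the object $L=\iota\pi M$ satisfies $\Ext^*(E',L)=0=\Ext^*(L,E')$. So $L\sh2=L[2]$ in $\C'_{E'}$, and morphisms between shifts of $L$ are the same in $\C'_{E'}$ as in $\C'$. An isomorphism $L\cong L\sh2$ would therefore give $\pi M\cong\pi M[2]$ in $\C_4$. But (\ref{M}) shows that
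$$\Hom(\pi M,\pi M[2])=\bigoplus_{n\in\mathbb Z}\Ext^{2+3n}(M,M)=0 .$$
Hence $\C'_{T'}$ and $\C'_{E'}$ are not triangle equivalent.
\end{proof}

\begin{rem}
The step which fails for $d\geq3$ is Lemma \ref{two}. Indeed, let $R$ and $R'$ be $d$-rigid objects of a $d$-CY category such that $\add R$ and $\add R'$ satisfy (\ref{L1}). For $X\in\C_R$ we then have $\Ext^i(R',X)=0$ for $1<i<d$. So the cone of a right $\add R'[-1]$-approximation of $X$ lies in $\C_{R'}$. This and its dual give (\ref{L2}), and the arguments of Section 3 yield a triangle equivalence $\C_R\simeq\C_{R'}$.
\end{rem}

\end{document}
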